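\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PH}{P_{\mathcal H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sfs}{\mathsf{s}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\Large\bf Optimal Remainder Bounds for Expansions in\\[2pt] Generalised Magnetic Polarizability Tensors}\\[6pt]
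Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove that the expansion of an eddy current field perturbation in generalised magnetic polarizability tensors converges outside any ball that contains the object and excludes the source, with a remainder bound that is independent of shape, conductivity, permeability and frequency. The constants are explicit at every order, and they are best possible even among smooth, connected, homogeneous objects. Their optimality follows from an exact description, up to closure, of all the families of tensors that objects in a given enclosure can have. This description also gives the exact worst-case truncation error for an enclosure of finite size. In addition, we correct a factor in the published formula for the higher order tensors. For metal detection, the results determine how many terms are needed for a prescribed accuracy when only a bound on the size of the target is known.

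\medskip
\noindent{\em MSC: 35R30, 35B30, 35Q61, 35B27}

\medskip
\noindent{\bf Keywords:} Polarizability Tensors; Eddy Currents; Uniform Asymptotic Expansion; Optimal Bounds; Metal Detectors

\section{Introduction}

A metal detector records the change that a hidden conductor makes to a low frequency magnetic field. In security screening and in the clearance of landmines, this signal is commonly interpreted through a few coefficients that depend on the target but not on the coils. Since the target is unknown, an error estimate for such a model is most useful if its constants do not depend on the target's shape or materials.

For a small object $B_\alpha=\vec z+\alpha B$ in a background field $\vec H_0$, the simplest model is
\begin{equation}
(\vec H_\alpha-\vec H_0)(\vec x)_i=(\vec D_x^2G(\vec x,\vec z))_{ik}\,\mathcal M_{kj}\,(\vec H_0(\vec z))_j+O(\alpha^4),\qquad G(\vec x,\vec z)=\frac1{4\pi|\vec x-\vec z|},\label{eq:mpt}
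\end{equation}
where $\mathcal M$ is the magnetic polarizability tensor (MPT). The leading term was derived by Ammari, Chen, Chen, Garnier and Volkov~\cite{ACCGV}, put in this form by Ledger and Lionheart~\cite{LL15}, and extended to multiple and inhomogeneous objects in~\cite{LLA}. In~\cite{LL18}, Ledger and Lionheart continued the expansion to all orders by means of generalised magnetic polarizability tensors (GMPTs), which play the role of the tensors of Ammari and Kang~\cite{AK} for the conductivity equation. Symmetries and harmonic forms of the GMPTs are studied in~\cite{LL23}. Recently, Williams, Jayalath, Fookes and Pandey~\cite{WJFP} have treated conducting hosts by a T-matrix, whose blocks they relate to these tensors.

The expansions in~\cite{LL18,LL23} assume a smooth homogeneous object whose induction number $\nu=\omega\mu_0\sigma_*\alpha^2$ and relative permeability $\mu_r$ are of order one. The constant in the remainder is unspecified and depends on the object and on the order. The estimate therefore gives no control for thin skin depths or large permeabilities, and it does not show that adding terms improves the approximation for an object of fixed size.

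There are precedents for removing such restrictions. Nguyen and Vogelius~\cite{NV} proved that the leading order formula for the conductivity equation is valid uniformly in the conductivity. Power balance is an established way of bounding polarizabilities over all designs in a region; see Jelinek and Capek~\cite{JC}. In the converse direction, Camar-Eddine and Seppecher~\cite{CS} identified all limits of diffusion functionals, and Milton and Seppecher~\cite{MS} characterised the response matrices of networks. From these last two works we take the strategy of assembling a general response from elementary ones by successive limits.

In this work, we obtain the expansion for arbitrary bounded objects, with measurable and possibly anisotropic materials, at all frequencies. We show that it converges, and we find the best constants in the remainder. The upper bound comes from passivity, through the Cayley transform familiar from network theory, which confines the GMPTs to a half-disc of operators. The main step is the converse: every point of this half-disc is a limit of smooth connected objects made of a single material. We also show that one factor in the GMPTs of~\cite{LL18} must be changed for the expansion to hold beyond leading order.

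Section~\ref{sec:config} describes the model and fixes notation. Section~\ref{sec:known} recalls the previous expansion and explains the correction. The main results are stated in Section~\ref{sec:main}. The upper bounds are derived in Section~\ref{sec:derive}, and Section~\ref{sec:real} constructs the objects that show them to be optimal.

\section{Problem configuration}\label{sec:config}

Let $B\subset\R^3$ be bounded and measurable, let $B_\alpha=\vec z+\alpha B$, and put $\vec\xi=(\vec x-\vec z)/\alpha$. The fields satisfy the eddy current equations
\begin{equation}
\nabla\times\vec E_\alpha=\im\omega\mu_\alpha\vec H_\alpha,\qquad\nabla\times\vec H_\alpha=\sigma_\alpha\vec E_\alpha+\vec J_0\qquad\text{in }\R^3,\label{eq:eddy}
\end{equation}
with $\vec H_\alpha\in L^2$. The source $\vec J_0\in L^2$ is divergence free and compactly supported, and $\vec H_0$ is the field without the object. We regard
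\[
\mu_r:=\mu_\alpha/\mu_0,\qquad\nu:=\omega\mu_0\alpha^2\sigma_\alpha
\]
as functions of $\vec\xi$. They are bounded and measurable, with real symmetric matrices as values. We assume that $\mu_r$ is uniformly positive definite, that $\nu\ge0$, and that $\mu_r=1$ and $\nu=0$ outside $B$. An \emph{object} is such a triple $(B,\mu_r,\nu)$.

\begin{definition}
An \emph{enclosure} is a smooth domain $\Omega\ni\vec0$ whose closure is diffeomorphic to a closed ball. We write $\Omega_\alpha=\vec z+\alpha\Omega$ and always assume that $\overline{\Omega_\alpha}$ does not meet the support of $\vec J_0$. For $1\le\bar\mu\le\infty$, let $\mathscr O(\Omega,\bar\mu)$ be the class of objects with $B\subset\Omega$ and $\mu_r\le\bar\mu$. The subclass $\mathscr O_{\rm hom}(\Omega,\bar\mu)$ consists of those for which $B\ni\vec0$ is a smooth connected domain, $\overline B\subset\Omega$, and $\nu,\mu_r$ are scalar constants in $B$, with $\mu_r=\bar\mu$ if $\bar\mu<\infty$.
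\end{definition}

The following weak form of (\ref{eq:eddy}) needs no regularity of $B$. Let $\cB$ be the space of divergence free fields in $L^2(\R^3)^3$. Each $\vec b\in\cB$ is the curl of a unique divergence free $\vec A[\vec b]\in L^6$, and $\|\nabla\vec A[\vec b]\|_{L^2}=\|\vec b\|_{L^2}$. Let $P_\nu$ be the orthogonal projection of $L^2(\R^3)^3$ onto the orthogonal complement of $\{\nu^{1/2}\nabla\phi:\phi\in C_c^\infty(\R^3)\}$, and set
\[
\hat\nu:=\nu^{1/2}P_\nu\nu^{1/2},\qquad e(\vec b,\vec b'):=\int_B\hat\nu\vec A[\vec b]\cdot\vec A[\vec b']\,\dif\vec\xi .
\]
The dot product is bilinear throughout, and
\begin{equation}
e(\vec b,\overline{\vec b})=\inf_{\phi}\int_B|\nu^{1/2}(\vec A[\vec b]-\nabla\phi)|^2\,\dif\vec\xi .\label{eq:inf}
\end{equation}
The weak solution $\vec b=\mu_r\vec H_\alpha\in\cB$ is defined by
\begin{equation}
\int_{\R^3}\mu_r^{-1}\vec b\cdot\vec b'\,\dif\vec\xi-\im e(\vec b,\vec b')=\int_{\R^3}\vec H_0\cdot\vec b'\,\dif\vec\xi\qquad\forall\,\vec b'\in\cB .\label{eq:weak}
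\end{equation}
It exists and is unique by the Lax--Milgram lemma. Every solution of (\ref{eq:eddy}) with $\vec E_\alpha\in L^2_{\rm loc}$ satisfies (\ref{eq:weak}). Indeed, if $\vec E_\alpha=\im\omega\mu_0\alpha\vec a$, then $\nabla_\xi\times\vec a=\vec b$ and $\nabla_\xi\times(\vec H_\alpha-\vec H_0)=\im\nu\vec a$. Hence $\nu\vec a$ is divergence free, so $\nu\vec a=\hat\nu\vec a=\hat\nu\vec A[\vec b]$, and we may test with fields in $C_c^\infty$.

\begin{definition}
We write $(\vec u,\vec v)=\int_\Omega\vec u\cdot\vec v\,\dif\vec\xi$, $\|\vec u\|^2=(\vec u,\overline{\vec u})$ and $(\vec u\otimes\vec v)\vec w=(\vec v,\vec w)\vec u$. An operator is \emph{symmetric} if it is symmetric for this bilinear pairing, and \emph{real} if it commutes with conjugation. A bounded symmetric operator is $\mathsf T=\Re\mathsf T+\im\Im\mathsf T$, where both parts are real and self-adjoint.
\end{definition}

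\begin{definition}
Let $\cV$ be the space of divergence free fields in $L^2(\Omega)^3$, let $\cH\subset\cV$ consist of the gradients of harmonic functions, and let $\PH$ be the orthogonal projection onto $\cH$. For $\vec f\in\cH$, let $E\vec f\in\cB$ be the extension of $\vec f$ by the gradient of a decaying harmonic function with the same normal component on $\partial\Omega$. The operator $\beta$ on $\cH$ is defined by
\[
(\beta\vec f,\vec f')=\int_{\R^3\setminus\Omega}E\vec f\cdot E\vec f'\,\dif\vec\xi .
\]
\end{definition}

Both $\|\vec f\|$ and $\|E\vec f\|_{L^2(\R^3\setminus\Omega)}$ are equivalent to $\|\vec n\cdot\vec f\|_{H^{-1/2}(\partial\Omega)}$. Thus $\beta$ is real, self-adjoint, bounded and bounded below by a positive constant. For $\vec b\in\cV$, the field $\vec b-\PH\vec b$ has zero normal trace, so extending it by zero and adding $E\PH\vec b$ gives an extension of $\vec b$ in $\cB$. Since $\Omega$ is simply connected and $\hat\nu$ annihilates gradients, $e$ is a bounded form on $\cV$, and it can be computed from any vector potentials in $L^2(\Omega)^3$.

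\begin{definition}
As in~\cite{LL18}, $J=[j,j_1,\dots,j_p]$ and $K=[k,k_1,\dots,k_m]$ are lists of indices, summed when repeated. We put $\Pi_J=\xi_{j_1}\cdots\xi_{j_p}$, $\Pi_K=\xi_{k_1}\cdots\xi_{k_m}$ and
\[
(\vec D^p\vec H_0)_J=\partial_{j_1}\cdots\partial_{j_p}(\vec H_0)_j,\qquad(\vec D_x^{2+m}G)_{iK}=\partial_{x_i}\partial_{x_k}\partial_{x_{k_1}}\cdots\partial_{x_{k_m}}G .
\]
The norm of a tensor is its Frobenius norm.
\end{definition}

\section{The previous expansion of $(\vec H_\alpha-\vec H_0)(\vec x)$ as $\alpha\to0$}\label{sec:known}

For a smooth homogeneous object with $\nu$ and $\mu_r$ of order one, Theorem 4.1 of~\cite{LL18} states that
\begin{equation}
(\vec H_\alpha-\vec H_0)(\vec x)_i=\sum_{m+p<M}(\vec D_x^{2+m}G(\vec x,\vec z))_{iK}\,\mathfrak M_{KJ}\,(\vec D^p\vec H_0(\vec z))_J+(\vec R_M(\vec x))_i,\label{eq:exp}
\end{equation}
with $|\vec R_M(\vec x)|\le C\alpha^{3+M}\|\vec H_0\|_{W^{M+1,\infty}(B_\alpha)}$. The coefficients given there, and again in~\cite{LL23}, are
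\begin{multline}
\frac{(-1)^m\alpha^{3+m+p}}{m!\,p!\,(p+2)}\,\vec e_k\cdot\int_B\Pi_K\Big(\frac{\im\nu}{2(m+1)}\,\vec\xi\times(\vec\theta_J+\Pi_J\vec e_j\times\vec\xi)\\
+(1-\mu_r^{-1})\big(\nabla\times\vec\theta_J+(p+2)\Pi_J\vec e_j\big)\Big)\dif\vec\xi,\label{eq:old}
\end{multline}
where $\vec\theta_J$ solves a transmission problem. In particular, $\frac{\im\nu}2(\vec\theta_j+\vec e_j\times\vec\xi)$ is the scaled eddy current in the uniform field $\vec e_j$. The factor $2(m+1)$ comes from the second rank reduction, \cite[Lemma 6.4]{LL18}. It is correct for $m=0$, so (\ref{eq:mpt}) is unaffected, but it is incorrect for $m\ge1$.

\begin{lemma}\label{lem:counter}
Let $B\ni\vec0$ be a ball with centre $\vec\xi_0\ne\vec0$, let $\mu_r=1$, fix $\nu>0$, and let $\vec H_0$ be a non-zero constant near $\vec z$. With the coefficients (\ref{eq:old}), the term of order $\alpha^4$ in (\ref{eq:exp}) is $3/4$ of the true term, which does not vanish identically.
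\end{lemma}

\begin{proof}
Put $\vec y=\vec\xi-\vec\xi_0$. By the classical solution for a sphere~\cite{Wait}, the scaled eddy current has the form $\vec j=f(|\vec y|)\vec H_0\times\vec y$, and the perturbation outside the object is exactly
\begin{equation}
\alpha^3\vec D_x^2G(\vec x,\vec z+\alpha\vec\xi_0)\,\vec{\mathfrak m},\qquad\vec{\mathfrak m}=\frac12\int_B\vec y\times\vec j\,\dif\vec\xi\ne\vec0 .\label{eq:sphere}
\end{equation}
Its term of order $\alpha^4$ is $-\alpha^4(\vec D_x^3G)_{ikl}\,\mathfrak m_k(\vec\xi_0)_l$. Since $\vec j$ is odd in $\vec y$ and $\int_By_l\,\vec j\,\dif\vec\xi=\vec{\mathfrak m}\times\vec e_l$,
\[
\int_B\xi_l\,\vec\xi\times\vec j\,\dif\vec\xi=3(\vec\xi_0)_l\,\vec{\mathfrak m}-(\vec\xi_0\cdot\vec{\mathfrak m})\vec e_l .
\]
Formula (\ref{eq:old}) contracts the $k$th component of this vector with $-\frac14\alpha^4(\vec D_x^3G)_{ikl}$. The second term drops out because $G$ is harmonic, and the first gives the factor $3/4$.
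\end{proof}

The correct factor is $m+2$, as in the classical Cartesian magnetic multipole moments~\cite{RdL}. Our proofs do not rely on the estimates of~\cite{LL18}.

\section{Convergent expansion with optimal remainder}\label{sec:main}

From now on, $\vec R_M$ is defined by (\ref{eq:exp}) with the GMPTs
\begin{multline}
\mathfrak M_{KJ}:=\frac{(-1)^m\alpha^{3+m+p}}{m!\,p!\,(p+2)}\,\vec e_k\cdot\int_B\Pi_K\Big(\frac{\im}{m+2}\,\vec\xi\times\hat\nu(\vec\theta_J+\Pi_J\vec e_j\times\vec\xi)\\
+(1-\mu_r^{-1})\big(\nabla\times\vec\theta_J+(p+2)\Pi_J\vec e_j\big)\Big)\dif\vec\xi .\label{eq:gmpt}
\end{multline}
Here $\vec\theta_J=\vec A[\vec w_J]$, where $\vec w_J\in\cB$ satisfies, for all $\vec b'\in\cB$,
\begin{multline}
\int_{\R^3}\mu_r^{-1}\vec w_J\cdot\vec b'\,\dif\vec\xi-\im e(\vec w_J,\vec b')\\
=\int_B\Big((p+2)(1-\mu_r^{-1})\Pi_J\vec e_j\cdot\vec b'+\im\hat\nu(\Pi_J\vec e_j\times\vec\xi)\cdot\vec A[\vec b']\Big)\dif\vec\xi .\label{eq:theta}
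\end{multline}
For a smooth homogeneous object, and after contraction with $(\vec D^p\vec H_0)_J$, this is the transmission problem of~\cite{LL18} up to a change of gauge. In the gauge used there, $\nu(\vec\theta_J+\Pi_J\vec e_j\times\vec\xi)$ is divergence free, so $\hat\nu$ can be replaced by $\nu$. The only difference from (\ref{eq:old}) is then the factor $m+2$.

Our main result is the following. We use the convention $1/\infty=0$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be the unit ball, let $1\le\bar\mu\le\infty$, and let $d:=|\vec x-\vec z|>\alpha$. For every object in $\mathscr O(\Omega,\bar\mu)$, every frequency and every $M\ge0$,
\begin{equation}
|\vec R_M(\vec x)|\le\sum_{m+p\ge M}C_{mp}\,\frac{\alpha^{3+m+p}}{d^{3+m}}\,|\vec D^p\vec H_0(\vec z)|,\label{eq:main}
\end{equation}
where
\begin{gather*}
C_{mp}=\big(\sqrt{\rho_m\rho_p}+|c_m|\delta_{mp}\big)(m+2)\sqrt{\frac{m+1}{(2m+3)\,p!\,(2p+3)!!}},\\
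\rho_m=\frac{(2m+3)^2}{2(m+2)\big(m+1+(m+2)/\bar\mu\big)},\qquad c_m=\rho_m-\frac{2m+3}{m+2}.
\end{gather*}
The series in (\ref{eq:main}) converges, so the expansion (\ref{eq:exp}) converges absolutely as $M\to\infty$, uniformly over all objects. Moreover,
\begin{equation}
|\vec R_M(\vec x)|\le\sqrt{\frac32}\,\frac{\alpha^{3+M}}{(1-\alpha/d)^{3/2}}\sum_{p=0}^M\frac{M-p+2}{p!\,d^{3+M-p}}\,\|\vec D^p\vec H_0\|_{L^\infty(\Omega_\alpha)} .\label{eq:finite}
\end{equation}
The constants $C_{mp}$ are best possible. Given $M$, $\vec x\ne\vec z$ and $t_0,\dots,t_M\ge0$, there is a source with $|\vec D^p\vec H_0(\vec z)|=t_p$ for $p\le M$ such that
\begin{equation}
\lim_{\alpha\to0}\ \alpha^{-3-M}\sup_{\mathscr O_{\rm hom}(\Omega,\bar\mu)}|\vec R_M(\vec x)|=\sum_{m+p=M}C_{mp}\,\frac{t_p}{d^{3+m}} .\label{eq:sharp}
\end{equation}
\end{theorem}

\begin{proof}
The bounds and the convergence are established in Lemma~\ref{lem:bounds}, and the limit in Lemma~\ref{lem:sharp}.
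\end{proof}

\begin{remark}
For $M=1$ and $\bar\mu=\infty$, the error of the MPT approximation (\ref{eq:mpt}) is at most
\[
\frac{3\sqrt{10}}4\,\frac{\alpha^4}{d^4}\,|\vec H_0(\vec z)|+\frac{\sqrt{15}}6\,\frac{\alpha^4}{d^3}\,|\vec D\vec H_0(\vec z)|+O(\alpha^5)
\]
for every object in the ball, and neither constant can be lowered. For non-magnetic objects the optimal constants are $\sqrt3/2$ and $\sqrt2/6$.

The range $d>\alpha$ cannot be extended to any smaller radius. Take a small conducting ball centred at $\vec\xi_0$, with $|\vec\xi_0|$ close to $1$, and let a uniform $\vec H_0$ and $\vec z-\vec x$ both point along $\vec\xi_0$. By (\ref{eq:sphere}), the expansion is a multiple of the power series of $(d+\alpha|\vec\xi_0|)^{-3}$ in $\alpha$, which diverges for $d\le\alpha|\vec\xi_0|$.
\end{remark}

The optimality in Theorem~\ref{thm:main} comes from a description of all possible GMPTs, which holds for any enclosure. Put
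\[
t(\vec b,\vec b'):=((1-\mu_r^{-1})\vec b,\vec b')+\im e(\vec b,\vec b').
\]
For $\vec h\in\cH$, let $\vec w_{\vec h}\in\cB$ be the unique solution of
\begin{equation}
\int_{\R^3}\vec w_{\vec h}\cdot\vec b'\,\dif\vec\xi=t(\vec h+\vec w_{\vec h},\vec b')\qquad\forall\,\vec b'\in\cB .\label{eq:wh}
\end{equation}
The \emph{response operator} $\sM$ on $\cH$ is defined by $(\sM\vec h,\vec g)=t(\vec h+\vec w_{\vec h},\vec g)$. By Lemma~\ref{lem:terms} below, its matrix elements between polynomial fields are the contracted GMPTs. Define the following functions of $\beta$:
\[
\beta_*:=\beta+\frac1{\bar\mu},\qquad\rho:=\frac{(1+\beta)^2}{2\beta_*},\qquad c:=\rho-(1+\beta).
\]

\begin{theorem}\label{thm:range}
Let $\Omega$ be any enclosure and let $1\le\bar\mu\le\infty$. In the strong operator topology, the response operators of $\mathscr O(\Omega,\bar\mu)$ and those of $\mathscr O_{\rm hom}(\Omega,\bar\mu)$ have the same closure, namely
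\[
\mathscr D:=\big\{c+\rho^{1/2}\sS\rho^{1/2}:\ \sS\text{ symmetric},\ \|\sS\|\le1,\ \Im\sS\ge0\big\}.
\]
\end{theorem}

\begin{proof}
The set $\mathscr D$ is strongly closed. It contains every response operator by Lemma~\ref{lem:disc}, and those of $\mathscr O_{\rm hom}(\Omega,\bar\mu)$ are dense in it by Lemma~\ref{lem:dense}.
\end{proof}

This determines the worst-case remainder without letting $\alpha\to0$. For $\vec x\notin\overline{\Omega_\alpha}$ and $\vec q\in\mathbb C^3$, define $\vec g,\vec h\in\cH$ by
\[
\vec g(\vec\xi)=\vec D_x^2G(\vec x,\vec z+\alpha\vec\xi)\vec q,\qquad\vec h(\vec\xi)=\vec H_0(\vec z+\alpha\vec\xi).
\]
Their homogeneous Taylor terms, which also lie in $\cH$, are
\begin{equation}
\vec g_m=\frac{(-\alpha)^m}{m!}\,q_i(\vec D_x^{2+m}G(\vec x,\vec z))_{iK}\,\Pi_K\vec e_k,\qquad\vec h_p=\frac{\alpha^p}{p!}(\vec D^p\vec H_0(\vec z))_J\,\Pi_J\vec e_j .\label{eq:taylor}
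\end{equation}
Let $\sZ$ be the symmetric part of the finite rank operator $\vec h\otimes\vec g-\sum_{m+p<M}\vec h_p\otimes\vec g_m$.

\begin{theorem}\label{thm:exact}
Let $\Omega$ be any enclosure, $1\le\bar\mu\le\infty$, $\vec x\notin\overline{\Omega_\alpha}$ and $M\ge0$. As the object ranges over $\mathscr O(\Omega,\bar\mu)$, or over $\mathscr O_{\rm hom}(\Omega,\bar\mu)$, the closure of the set of values of $\vec q\cdot\vec R_M(\vec x)$ is $\{\alpha^3\tr(\sM\sZ):\sM\in\mathscr D\}$. If $\vec q$ and $\vec H_0$ are real, then over either class
\begin{equation}
\sup|\vec q\cdot\vec R_M(\vec x)|=\alpha^3\Big(|\tr(c\sZ)|+\|\rho^{1/2}\sZ\rho^{1/2}\|_1\Big),\label{eq:exact}
\end{equation}
where $\|\cdot\|_1$ is the trace norm.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:terms} and the symmetry of $\sM$ give $\vec q\cdot\vec R_M(\vec x)=\alpha^3\tr(\sM\sZ)$. This functional of $\sM$ is continuous in the weak operator topology, in which $\mathscr D$ is compact. The first assertion therefore follows from Theorem~\ref{thm:range}. With $\mathsf Y=\rho^{1/2}\sZ\rho^{1/2}$, we have $\tr(\sM\sZ)=\tr(c\sZ)+\tr(\sS\mathsf Y)$ and $|\tr(\sS\mathsf Y)|\le\|\mathsf Y\|_1$. For real data, $\mathsf Y$ is real and self-adjoint. The choices $\sS=\pm\operatorname{sgn}\mathsf Y$ are then admissible, and one of them attains (\ref{eq:exact}).
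\end{proof}

\begin{remark}
For any enclosure, Lemma~\ref{lem:bounds} also gives
\begin{equation}
|\vec R_M(\vec x)|\le C\alpha^{3+M}\|\vec H_0\|_{W^{M,\infty}(\Omega_\alpha)},\label{eq:general}
\end{equation}
where $C$ depends only on $\Omega$, $M$ and a lower bound for $\dist(\vec x,\Omega_\alpha)$. If $B$ is itself an enclosure, we may take $\Omega=B$. We then obtain the estimate stated in~\cite{LL18}, with one derivative fewer and uniformly in the materials. For any other $B$ with non-empty interior and a fixed source, the norms over $B_\alpha$ and $\Omega_\alpha$ are comparable as $\alpha\to0$, because both are governed by the first non-zero Taylor term of $\vec H_0$.
\end{remark}

\begin{remark}
The nearly extremal objects that we construct have large $\nu$ and contain coils with many turns. Smaller constants may hold if $\nu$ is bounded, or if the object is homogeneous and its shape is prescribed. All the results concern the model (\ref{eq:eddy}), and do not include the error made in neglecting displacement currents.
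\end{remark}

\section{Derivation of the expansion}\label{sec:derive}

\subsection{Reduction to the enclosure}

We associate with an object the symmetric operator $\sfs$ on $\cV$ given by
\[
(\sfs\vec b,\vec b')=(\vec b,\vec b')-t(\vec b,\vec b')=(\mu_r^{-1}\vec b,\vec b')-\im e(\vec b,\vec b').
\]
For any bounded symmetric $\sfs$ whose real part is bounded below by a positive constant, define an operator on $\cH$ by
\begin{equation}
\sM[\sfs]:=(1+\beta)\PH(\sfs+\beta\PH)^{-1}(1+\beta)-(1+\beta).\label{eq:Ms}
\end{equation}

\begin{lemma}\label{lem:reduce}
The response operator of an object is $\sM[\sfs]$. For $\vec X\notin\overline\Omega$ and $\vec h\in\cH$,
\[
\vec q\cdot\vec w_{\vec h}(\vec X)=\big(\sM\vec h,\vec D^2G(\vec X,\cdot)\vec q\big).
\]
\end{lemma}

\begin{proof}
There is an orthogonal decomposition $\cB=E\cH\oplus\cV_0\oplus\cB_{\rm ext}$, where $\cV_0=\cV\ominus\cH$, extended by zero, and $\cB_{\rm ext}$ consists of the fields that vanish in $\Omega$. The right-hand side of (\ref{eq:wh}) vanishes for $\vec b'\in\cB_{\rm ext}$. Hence $\vec w_{\vec h}\in E\vec f+\cV_0$ for some $\vec f\in\cH$. Testing with $E\cH$ gives $\sM\vec h=(1+\beta)\vec f$.

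Put $\vec b=\vec h+\vec w_{\vec h}$ in $\Omega$, so that $\vec f=\PH\vec b-\vec h$. Testing with the extension of $\vec b'\in\cV$ gives
\[
(\vec b-\vec h,\vec b')+(\beta\vec f,\vec b')=(\vec b,\vec b')-(\sfs\vec b,\vec b').
\]
Thus $(\sfs+\beta\PH)\vec b=(1+\beta)\vec h$, which proves $\sM=\sM[\sfs]$.

Let $\eta$ be a smooth function of integral one, radial about $\vec X$ and supported in a small ball outside $\overline\Omega$. The orthogonal projection of $\eta\vec q$ onto $\cB$ is $\vec u=\eta\vec q+\nabla\nabla\cdot(G*\eta\vec q)$. By the mean value property, $\vec u$ equals $\vec g':=\vec D^2G(\vec X,\cdot)\vec q$ in $\Omega$, so $\vec u-E\vec g'\in\cB_{\rm ext}$. Using that property again,
\[
\vec q\cdot\vec w_{\vec h}(\vec X)=\int_{\R^3}E\vec f\cdot\eta\vec q\,\dif\vec\xi=\int_{\R^3}E\vec f\cdot E\vec g'\,\dif\vec\xi=((1+\beta)\vec f,\vec g').\qedhere
\]
\end{proof}

\subsection{Uniform energy estimate}

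\begin{lemma}\label{lem:disc}
The response operator of every object in $\mathscr O(\Omega,\bar\mu)$ belongs to $\mathscr D$.
\end{lemma}

\begin{proof}
We have $\Re\sfs\ge1/\bar\mu$ and $\Im\sfs\le0$. The operator
\[
\sS:=2\beta_*^{1/2}\PH(\sfs+\beta\PH)^{-1}\beta_*^{1/2}-1
\]
on $\cH$ is symmetric, and (\ref{eq:Ms}) reads $\sM=c+\rho^{1/2}\sS\rho^{1/2}$. Given $\vec u\in\cH$, put $\vec b=(\sfs+\beta\PH)^{-1}\beta_*^{1/2}\vec u$ and $\vec v=\beta_*^{1/2}\PH\vec b$. Then $\sS\vec u=2\vec v-\vec u$ and
\[
(\vec u,\overline{\vec v})=(\sfs\vec b,\overline{\vec b})+(\beta\PH\vec b,\overline{\PH\vec b}).
\]
Since $\|\vec b\|\ge\|\PH\vec b\|$, it follows that $\Re(\vec u,\overline{\vec v})\ge\|\vec v\|^2$ and $\Im(\vec u,\overline{\vec v})\le0$. Therefore
\[
\|\sS\vec u\|^2=\|\vec u\|^2+4\|\vec v\|^2-4\Re(\vec u,\overline{\vec v})\le\|\vec u\|^2,\qquad\Im(\sS\vec u,\overline{\vec u})=-2\Im(\vec u,\overline{\vec v})\ge0.\qedhere
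\]
\end{proof}

\subsection{Tensor representation}

\begin{lemma}\label{lem:terms}
We have $\vec q\cdot(\vec H_\alpha-\vec H_0)(\vec x)=\alpha^3(\sM\vec h,\vec g)$ and, for all $m,p\ge0$,
\[
q_i(\vec D_x^{2+m}G(\vec x,\vec z))_{iK}\,\mathfrak M_{KJ}\,(\vec D^p\vec H_0(\vec z))_J=\alpha^3(\sM\vec h_p,\vec g_m).
\]
\end{lemma}

\begin{proof}
Comparing (\ref{eq:weak}) with (\ref{eq:wh}) shows that $\mu_r\vec H_\alpha-\vec H_0=\vec w_{\vec h}$. The first identity follows from Lemma~\ref{lem:reduce} with $\vec X=(\vec x-\vec z)/\alpha$, since $\vec D^2G$ is homogeneous of degree $-3$.

For the second, we use the uncurling formula of~\cite[Lemma 5.1]{LL18}, but apply it to $\vec g_m$ as well as to $\vec h_p$. If $\vec f$ is divergence free and homogeneous of degree $n$, then
\[
\nabla\times(\vec f\times\vec\xi)=3\vec f+(\vec\xi\cdot\nabla)\vec f-\vec f=(n+2)\vec f .
\]
So $\vec h_p\times\vec\xi/(p+2)$ and $\vec g_m\times\vec\xi/(m+2)$ are vector potentials for $\vec h_p$ and $\vec g_m$. By (\ref{eq:theta}),
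\[
\vec w_{\vec h_p}=\frac{\alpha^p}{p!\,(p+2)}(\vec D^p\vec H_0(\vec z))_J\,\nabla\times\vec\theta_J .
\]
Substituting in $t(\vec h_p+\vec w_{\vec h_p},\vec g_m)$, and using $\vec j\cdot(\vec e_k\times\vec\xi)=\vec e_k\cdot(\vec\xi\times\vec j)$, gives (\ref{eq:gmpt}).
\end{proof}

\subsection{Estimates for the remainder}

\begin{lemma}\label{lem:ball}
Let $\Omega$ be the unit ball. Then $\cH$ is the orthogonal sum of its subspaces $\cH_m$ of homogeneous fields of degree $m$, and on $\cH_m$ we have $\beta=(m+1)/(m+2)$, $\rho=\rho_m$ and $c=c_m$. For $|\vec q|=1$,
\[
\|\vec h_p\|=\alpha^p\sqrt{\frac{4\pi}{p!\,(2p+3)!!}}\;|\vec D^p\vec H_0(\vec z)|,\qquad\|\vec g_m\|\le(m+2)\sqrt{\frac{m+1}{4\pi(2m+3)}}\;\frac{\alpha^m}{d^{3+m}},
\]
with equality in the second relation when $\vec q=(\vec x-\vec z)/d$.
\end{lemma}

\begin{proof}
Let $n=m+1$, and let $Y_l$, $|l|\le n$, be real orthonormal spherical harmonics of degree $n$. The fields $\vec f_l=\nabla(|\vec\xi|^nY_l)$ form an orthogonal basis of $\cH_m$, with $\|\vec f_l\|^2=n$. Outside $\Omega$ we have $E\vec f_l=-\frac n{n+1}\nabla(|\vec\xi|^{-n-1}Y_l)$. These fields are orthogonal there, with squared norm $n^2/(n+1)$. This gives $\beta$, and hence $\rho$ and $c$.

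For a symmetric trace free tensor $T$ of rank $p$, the moments of the unit sphere give
\[
\int_{|\vec\xi|=1}|T_{j_1\dots j_p}\xi_{j_1}\cdots\xi_{j_p}|^2\,\dif S=\frac{4\pi\,p!}{(2p+1)!!}|T|^2 .
\]
Applying this to each component of $\vec h_p$ and integrating in the radius gives $\|\vec h_p\|$.

With $\vec r=\vec x-\vec z$, the expansion of $G$ in spherical harmonics yields
\[
\vec g_m=-\frac{\alpha^m}{2n+1}\sum_l\vec q\cdot\nabla_r\big(|\vec r|^{-n-1}Y_l(\vec r/|\vec r|)\big)\,\vec f_l .
\]
Let $\vec q_\parallel$ and $\vec q_\perp$ be the components of $\vec q$ parallel and normal to $\vec r$. By the addition theorem,
\[
\|\vec g_m\|^2=\frac{n\,\alpha^{2m}}{4\pi(2n+1)\,d^{2n+4}}\Big((n+1)^2|\vec q_\parallel|^2+\frac{n(n+1)}2|\vec q_\perp|^2\Big),
\]
which is largest when $\vec q_\perp=\vec0$.
\end{proof}

\begin{lemma}\label{lem:bounds}
The bounds (\ref{eq:main}), (\ref{eq:finite}) and (\ref{eq:general}) hold, and the series in (\ref{eq:main}) converges.
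\end{lemma}

\begin{proof}
Let $|\vec q|=1$, and suppose first that $\Omega$ is the unit ball. Both $\vec g$ and $\vec h$ are harmonic in a larger ball, so $\|\vec g_m\|$ and $\|\vec h_p\|$ decay geometrically. Lemmas~\ref{lem:terms} and~\ref{lem:disc} give
\[
\vec q\cdot\vec R_M(\vec x)=\alpha^3\sum_{m+p\ge M}(\sM\vec h_p,\vec g_m),\qquad|(\sM\vec h_p,\vec g_m)|\le\big(\sqrt{\rho_m\rho_p}+|c_m|\delta_{mp}\big)\|\vec g_m\|\|\vec h_p\|.
\]
Inserting Lemma~\ref{lem:ball} and taking the supremum over $\vec q$ proves (\ref{eq:main}). The series converges because the factor in brackets is bounded.

Next, put $\vec h^{[p]}=\vec h-\sum_{l<p}\vec h_l$, and define $\vec g^{[m]}$ in the same way. For any enclosure,
\begin{equation}
\vec q\cdot\vec R_M(\vec x)=\alpha^3\sum_{m<M}(\sM\vec h^{[M-m]},\vec g_m)+\alpha^3(\sM\vec h,\vec g^{[M]}).\label{eq:split}
\end{equation}
Lemma~\ref{lem:disc} with $\bar\mu=\infty$ bounds $\|\sM\|$ in terms of $\Omega$ alone. Every point of $\Omega$ can be joined to the origin by a path in $\Omega$ of bounded length. Repeated integration along such paths gives $|\vec h^{[p]}|\le C\alpha^p\|\vec D^p\vec H_0\|_{L^\infty(\Omega_\alpha)}$ and $|\vec g^{[M]}|\le C\alpha^M$. Since also $|\vec g_m|\le C\alpha^m$, we obtain (\ref{eq:general}).

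For the ball with $\bar\mu=\infty$, we have $0<c_m\le3/4$ and $\rho_m\le9/4$, so $\|\sM\|\le3$. Taylor's formula and Lemma~\ref{lem:ball} give
\[
\|\vec h^{[p]}\|\le\sqrt{\frac{4\pi}3}\,\frac{\alpha^p}{p!}\|\vec D^p\vec H_0\|_{L^\infty(\Omega_\alpha)},\qquad\|\vec g_m\|\le\frac{(m+2)\alpha^m}{\sqrt{8\pi}\,d^{3+m}} .
\]
By orthogonality and the inequality $\sum_{l\ge0}(l+1)^2s^{2l}\le(1-s)^{-3}$ for $0\le s<1$,
\[
\|\vec g^{[M]}\|\le\frac{(M+2)\alpha^M}{\sqrt{8\pi}\,d^{3+M}(1-\alpha/d)^{3/2}} .
\]
Substitution in (\ref{eq:split}) gives (\ref{eq:finite}).
\end{proof}

\section{Realisation of the tensors}\label{sec:real}

We now show that $\mathscr D$ is filled by homogeneous objects. These consist of a magnetic core, divided into small grains to suppress its eddy currents, surrounded by closed coils. Each coil contributes a rank one term to $\sfs$.

\subsection{Approximation by coils}

Let $\mathbb T=\R/2\pi\mathbb Z$ and let $\Delta$ be the closed unit disc. A \emph{solid torus} $T$ is the image of a smooth embedding $\Phi:\mathbb T\times\Delta\to\R^3$. We denote its first coordinate by $\tau:T\to\mathbb T$, and the indicator function of $T$ by $1_T$.

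\begin{lemma}\label{lem:tori}
Let $U$ be bounded, open and connected. The fields $\lambda1_T\nabla\tau$, with $\lambda>0$ and $T\subset U$ a solid torus, are dense among the real fields in $L^2(U)^3$.
\end{lemma}

\begin{proof}
By approximation with step functions and Vitali's covering theorem, it suffices to treat a finite sum $\sum_lw_l\vec u_l1_{Z_l}$. Here $w_l>0$, and the $Z_l\subset U$ are disjoint closed circular cylinders with unit axial vectors $\vec u_l$. Enlarge them slightly to disjoint coaxial cylinders $Z_l'\subset U$. The complement of these in $U$ is connected. Hence there is a smooth embedded closed curve $\vec\gamma(s)$ in $U$, parametrised by arc length, that runs along the axis of each $Z_l'$ in the direction $\vec u_l$ and otherwise avoids them.

Choose a smooth orthonormal normal frame $\vec n_1,\vec n_2$ along the curve. Let $r(s)$ be a smooth function that equals the radius of $Z_l$ on the parameter interval $I_l$ of its axis, decreases to a constant $\delta>0$ inside $Z_l'$, and equals $\delta$ elsewhere. For small $\delta$, the map
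\[
(s,\vec y)\mapsto\vec\gamma(s)+r(s)\big(y_1\vec n_1(s)+y_2\vec n_2(s)\big),\qquad\vec y\in\Delta,
\]
embeds a solid torus $T$ in $U$. It maps $I_l\times\Delta$ onto $Z_l$, where $\nabla s=\vec u_l$. With this embedding fixed, approximate $\sum_lw_l1_{I_l}$ in $L^2$ by a smooth positive periodic function $w(s)$. Then $1_Tw(s)\nabla s$ approximates the given field. It has the required form, with $\tau=\lambda^{-1}\int_0^sw$ and $2\pi\lambda=\oint w\,\dif s$.
\end{proof}

For a real $\vec v\in L^2(\Omega)^3$, we let $\vec v\otimes\vec v$ denote the operator on $\cV$ with form $(\vec v,\vec b)(\vec v,\vec b')$. Given a solid torus $T\subset\Omega$, put $\vec F(\tau,\theta)=\Phi(\tau,\cos\theta,\sin\theta)$ and
\[
\vec\gamma_N(\theta)=\vec F(\theta/N,\theta),\quad\theta\in\R/2\pi N\mathbb Z,\qquad L=\frac1{2\pi}\int_{\mathbb T^2}|\partial_\theta\vec F|\,\dif\tau\,\dif\theta .
\]
The closed curve $\vec\gamma_N$ winds $N$ times around $T$.

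\begin{lemma}\label{lem:coil}
There is $\epsilon_0>0$ with the following property. Let $0<\epsilon\le\epsilon_0$, and let $W_N$ be the open $\epsilon/N$ neighbourhood of $\vec\gamma_N$. For large $N$ it is a smooth tube in $\Omega$. The forms $e_N$ of the conductivities $\nu=N1_{W_N}$ converge in operator norm on $\cV$ to
\[
\frac{\epsilon^2}{4\pi L}\,\vec v\otimes\vec v,\qquad\vec v=1_T\nabla\tau .
\]
\end{lemma}

\begin{proof}
For large $N$, the speed of $\vec\gamma_N$ lies between positive constants and its curvature is bounded. Hence there is $\theta_0>0$, independent of $N$, such that normal discs of a small fixed radius are disjoint at distinct parameters less than $\theta_0$ apart. Points whose parameters are at least $\theta_0$ apart have $\tau$ coordinates at least $\theta_0/N$ apart, so their distance is at least a constant times $1/N$. This gives $\epsilon_0$. The length of the curve satisfies $|\vec\gamma_N|/N\to L$, and so
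\[
N|W_N|=\pi\epsilon^2|\vec\gamma_N|/N\to\pi\epsilon^2L .
\]

First let $\vec b=\nabla\times\vec a$ with $\vec a\in C^\infty(\overline\Omega)^3$. Such fields are dense in $\cV$. Let $m_N$ be the mean of the tangential component of $\vec a$ along $\vec\gamma_N$. Averaging over the fast variable, and then applying Stokes' theorem on the discs $\tau=\text{const}$ and the coarea formula, gives
\[
m_N\to\frac1{2\pi L}\int_{\mathbb T^2}\vec a(\vec F)\cdot\partial_\theta\vec F\,\dif\tau\,\dif\theta=\pm\frac{(\vec v,\vec b)}{2\pi L}.
\]
Reparametrise $\vec\gamma_N$ by arc length $s$, with unit tangent $\vec t(s)$, and write the points of $W_N$ as $\vec\xi=\vec\gamma_N(s)+\vec y$ with $\vec y\perp\vec t(s)$. Then
\[
\nabla s=\frac{\vec t}{1-\vec t'\cdot\vec y}=\vec t+O(1/N).
\]
The field $\vec t(s(\vec\xi))$ is divergence free, since $\vec t'\cdot\vec t=0$, and it is tangent to $\partial W_N$. It is therefore fixed by $P_\nu$. The function
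\[
\phi(\vec\xi)=\int_0^s\big(\vec a(\vec\gamma_N)\cdot\vec t-m_N\big)\dif s'+\vec a(\vec\gamma_N(s))\cdot(\vec\xi-\vec\gamma_N(s))
\]
is single valued, and differentiation gives $\vec a-\nabla\phi=m_N\vec t+O(1/N)$ uniformly in $W_N$. Thus $\|P_\nu(1_{W_N}\vec a)-m_N\vec t\|_{L^2(W_N)}\le C|W_N|^{1/2}/N$, and
\begin{equation}
e_N(\vec b,\overline{\vec b})=N\|P_\nu(1_{W_N}\vec a)\|^2_{L^2(W_N)}\to\frac{\epsilon^2}{4\pi L}|(\vec v,\vec b)|^2 .\label{eq:ptwise}
\end{equation}

For general $\vec b\in\cV$, let $\vec a[\vec b]\in H^1(\Omega)^3$ be the potential of its extension to $\cB$. The tube $W_N$ lies within $\epsilon/N$ of $\partial T$. The multiplicative trace inequality on the surfaces parallel to $\partial T$ gives
\begin{equation}
e_N(\vec b,\overline{\vec b})\le N\int_{W_N}|\vec a[\vec b]|^2\,\dif\vec\xi\le C\|\vec a[\vec b]\|\,\|\vec a[\vec b]\|_{H^1(\Omega)}\le C\|\vec a[\vec b]\|\,\|\vec b\|,\label{eq:trace}
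\end{equation}
with $C$ independent of $N$. So (\ref{eq:ptwise}) holds on all of $\cV$, and the limit form also obeys the final bound in (\ref{eq:trace}).

The map $\vec b\mapsto\vec a[\vec b]$ is compact into $L^2(\Omega)^3$. For any $\delta>0$, all these forms therefore have norm at most $\delta$ on the orthogonal complement of one finite dimensional subspace. On that subspace they converge in norm, and by the Cauchy--Schwarz inequality the cross terms are $O(\delta^{1/2})$. Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Assembly of a homogeneous object}

Fix $\bar\mu<\infty$. We call a bounded symmetric operator $\sfs$ on $\cV$ \emph{attainable} if $\Re\sfs\ge1/\bar\mu$ and $\sM[\sfs]$ lies in the strong closure of the response operators of $\mathscr O_{\rm hom}(\Omega,\bar\mu)$.

Strong limits of attainable operators are attainable. Indeed, $\|(\sfs+\beta\PH)^{-1}\|\le\bar\mu$, so by the resolvent identity $\sfs_n\to\sfs$ strongly implies $\sM[\sfs_n]\to\sM[\sfs]$ strongly. We identify a function $\mu^{-1}$ with the operator on $\cV$ whose form is $(\mu^{-1}\vec b,\vec b')$. Bounded convergence in measure of such functions implies strong convergence of the operators.

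\begin{lemma}\label{lem:assemble}
Let $\Omega'$ be open with $\overline{\Omega'}\subset\Omega$, and let $\tilde\mu$ equal $\bar\mu$ in $\Omega'$ and $1$ elsewhere. Let $U_1,\dots,U_n$ be disjoint connected open subsets of $\Omega\setminus\overline{\Omega'}$, and let $\vec v_k$ be a real $L^2$ field with compact support in $U_k$. If $\Re\zeta_k\ge0$ and $\Im\zeta_k\le0$, then
\begin{equation}
\tilde\mu^{-1}+\sum_{k=1}^n\zeta_k\,\vec v_k\otimes\vec v_k\label{eq:circuit}
\end{equation}
is attainable.
\end{lemma}

\begin{proof}
\emph{Step 1: resistive coils.} Suppose that $\zeta_k=-\im$ and $\vec v_k=\lambda_k1_{T_k}\nabla\tau_k$, with $T_k\subset U_k$. Choose $\nu_0$ so large that the numbers $\epsilon_k$ defined by $\nu_0\epsilon_k^2=4\pi L_k\lambda_k^2$ are all admissible in Lemma~\ref{lem:coil}. Let $B_N$ be the union of the $n$ corresponding tubes and of finitely many balls in $\Omega'$. We take the balls to have disjoint closures and radii at most $1/N$, and to cover $\Omega'$ up to a set of measure $1/N$. Give all of $B_N$ the materials $\mu_r=\bar\mu$ and $\nu=\nu_0N$.

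The form $e$ is the sum of the forms of the components, since these are smooth and have disjoint closures. Constant fields are gradients, so (\ref{eq:inf}) and Poincar\'e's inequality bound the total contribution of the balls by
\[
C\nu_0N\cdot N^{-2}\|\nabla\vec a[\vec b]\|^2\le C\nu_0N^{-1}\|\vec b\|^2 .
\]
By Lemma~\ref{lem:coil}, the contribution of the tubes tends to $\sum_k\vec v_k\otimes\vec v_k$. Also $\mu_r^{-1}\to\tilde\mu^{-1}$ in measure. The operators $\sfs_N$ of these objects therefore converge strongly to (\ref{eq:circuit}).

\emph{Step 2: connectedness.} We check that each $\sfs_N$ is attainable. Join the components of $\overline{B_N}$ to the origin by finitely many smooth arcs in $\Omega$. Let $B^{(l)}$ be smooth connected neighbourhoods that shrink to the resulting compact set, and give them the same materials. These objects belong to $\mathscr O_{\rm hom}(\Omega,\bar\mu)$, and $|B^{(l)}\setminus B_N|\to0$.

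Let $e^{(l)}$ and $e$ be the forms of $B^{(l)}$ and $B_N$. By (\ref{eq:inf}), $e^{(l)}-e$ is non-negative and bounded uniformly in $l$. Using a fixed, nearly optimal $\phi$ in (\ref{eq:inf}) shows that $(e^{(l)}-e)(\vec b,\overline{\vec b})\to0$ for each $\vec b$. Hence $e^{(l)}\to e$ strongly. The permeabilities converge in measure, so $\sfs_N$ is attainable. By Step 1 and Lemma~\ref{lem:tori}, the lemma holds for arbitrary $\vec v_k$ when all $\zeta_k=-\im$.

\emph{Step 3: series inductance.} By taking limits, we may assume that $\zeta_k^{-1}=\ell_k+\im r_k$ with $\ell_k,r_k>0$. Choose real divergence free fields $\vec v_k'\in C_c^\infty(U_k\setminus\operatorname{supp}\vec v_k)^3$ with $\|\vec v_k'\|^2=\ell_k$. By Step 2,
\[
\sfs':=\tilde\mu^{-1}-\im\sum_kr_k^{-1}(\vec v_k+\vec v_k')\otimes(\vec v_k+\vec v_k')
\]
is attainable. Let $\sfs$ denote (\ref{eq:circuit}). It suffices to show that $\sM[\sfs']=\sM[\sfs]$.

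We have $\PH\vec v_k'=\vec0$ and $\tilde\mu^{-1}\vec v_k'=\vec v_k'$. Moreover, $\vec v_k'$ is orthogonal to every $\vec v_l$, and to $\vec v_l'$ for $l\ne k$. Suppose that $(\sfs+\beta\PH)\vec b=\vec f\in\cH$. Testing with $\vec v_k'$ gives $(\vec b,\vec v_k')=0$. Put
\[
x_k=\zeta_k(\vec v_k,\vec b),\qquad\vec b'=\vec b-\sum_kx_k\vec v_k'.
\]
Then $(\vec v_k+\vec v_k',\vec b')=(\zeta_k^{-1}-\ell_k)x_k=\im r_kx_k$. As functionals on $\cV$, it follows that
\[
(\sfs'+\beta\PH)\vec b'=(\tilde\mu^{-1}+\beta\PH)\vec b-\sum_kx_k\vec v_k'+\sum_kx_k(\vec v_k+\vec v_k')=(\sfs+\beta\PH)\vec b=\vec f .
\]
Since $\PH\vec b'=\PH\vec b$, formula (\ref{eq:Ms}) gives $\sM[\sfs']=\sM[\sfs]$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $\sQ$ be a bounded symmetric operator on $\cH$ with $\Re\sQ\ge0$ and $\Im\sQ\le0$. Then $\bar\mu^{-1}+\sQ\PH$ is attainable.
\end{lemma}

\begin{proof}
Compressing to real finite dimensional subspaces and taking a strong limit, we may assume that $\sQ$ has finite rank. Diagonalising its real and imaginary parts separately gives $\sQ=\sum_{k=1}^n\zeta_k\nabla u_k\otimes\nabla u_k$, where $\zeta_k\in\{1,-\im\}$ and the $u_k\in H^1(\Omega)$ are real and harmonic.

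For small $\delta>0$, set
\[
U_k=\{\vec\xi\in\Omega:k\delta<\dist(\vec\xi,\partial\Omega)<(k+1)\delta\},\qquad\Omega'=\{\vec\xi\in\Omega:\dist(\vec\xi,\partial\Omega)>(n+1)\delta\}.
\]
The shells $U_k$ are connected because $\partial\Omega$ is connected. Choose smooth functions $0\le\chi_k\le1$, equal to $1$ on $\Omega'$ and to $0$ near $\partial\Omega$, whose gradients have compact support in $U_k$. Put $\vec v_k=-u_k\nabla\chi_k$. Since $\chi_ku_k\in H_0^1(\Omega)$,
\[
(\vec v_k,\vec b)=(\chi_k\nabla u_k,\vec b)\qquad\forall\,\vec b\in\cV .
\]
As $\delta\to0$, we have $\chi_k\nabla u_k\to\nabla u_k$ in $L^2$ and $\tilde\mu^{-1}\to\bar\mu^{-1}$ in measure. The attainable operators (\ref{eq:circuit}) therefore converge strongly to $\bar\mu^{-1}+\sQ\PH$.
\end{proof}

\subsection{Optimality of the bounds}

\begin{lemma}\label{lem:dense}
For $1\le\bar\mu\le\infty$, the response operators of $\mathscr O_{\rm hom}(\Omega,\bar\mu)$ are strongly dense in $\mathscr D$.
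\end{lemma}

\begin{proof}
The operators $c$ and $\rho^{1/2}$ converge in norm as $\bar\mu\to\infty$, so we may assume that $\bar\mu<\infty$. By scaling $\sS$ and taking a limit, we may also assume that $\|\sS\|<1$. The operator $\sQ_0=(1-\sS)(1+\sS)^{-1}$ is then bounded and symmetric. For $\vec v=(1+\sS)\vec u$,
\[
(\sQ_0\vec v,\overline{\vec v})=\|\vec u\|^2-\|\sS\vec u\|^2-2\im\Im(\sS\vec u,\overline{\vec u}).
\]
Hence Lemma~\ref{lem:Q} applies to $\sQ=\beta_*^{1/2}\sQ_0\beta_*^{1/2}$. Since $(1+\sQ_0)^{-1}=(1+\sS)/2$,
\[
\sM[\bar\mu^{-1}+\sQ\PH]=(1+\beta)(\beta_*+\sQ)^{-1}(1+\beta)-(1+\beta)=c+\rho^{1/2}\sS\rho^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sharp}
There is a source for which (\ref{eq:sharp}) holds.
\end{lemma}

\begin{proof}
Take $\vec q=(\vec x-\vec z)/d$. The real polynomial fields $\hat{\vec g}_m=\vec g_m/\|\vec g_m\|$ are orthonormal and independent of $\alpha$. For $\vec y$ near $\vec0$, prescribe
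\[
\vec H_0(\vec z+\vec y)=\sum_{p\le M}\lambda_p\hat{\vec g}_p(\vec y),
\]
with $\lambda_p\ge0$ chosen so that $|\vec D^p\vec H_0(\vec z)|=t_p$. This field is produced by $\vec J_0=\nabla\times\nabla\times(\chi\vec A_0)$, where $\vec A_0$ is a polynomial vector potential for it and $\chi\in C_c^\infty$ equals $1$ near $\vec z$. Then $\vec h_p=\|\vec h_p\|\hat{\vec g}_p$.

Put $\varepsilon=-1$ if $M$ is even and $c_{M/2}<0$, and put $\varepsilon=1$ otherwise. The operator $\sS=\varepsilon\sum_{m+p=M}\hat{\vec g}_m\otimes\hat{\vec g}_p$ is real and symmetric, with norm one. For $\sM=c+\rho^{1/2}\sS\rho^{1/2}$, Lemma~\ref{lem:ball} gives
\[
\sum_{m+p=M}(\sM\vec h_p,\vec g_m)=\varepsilon\sum_{m+p=M}\big(\sqrt{\rho_m\rho_p}+|c_m|\delta_{mp}\big)\|\vec g_m\|\|\vec h_p\|=\varepsilon\,\alpha^M\sum_{m+p=M}C_{mp}\frac{t_p}{d^{3+m}} .
\]
By Lemma~\ref{lem:dense}, objects in $\mathscr O_{\rm hom}(\Omega,\bar\mu)$ come arbitrarily close to this value. By (\ref{eq:main}), the terms with $m+p>M$ contribute $O(\alpha^{4+M})$ to $\vec R_M$, uniformly over all objects. This proves the lower bound in (\ref{eq:sharp}), and (\ref{eq:main}) gives the matching upper bound.
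\end{proof}

\end{document}
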